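# Nonparametric Identification of Exposure Effects under Unmeasured Spatial Confounding: The Cross-Markov Property and Its One Exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for removing an unmeasured spatial confounder from areal data rest largely on linear Gaussian models. Schnell and Papadogeorgou (2020) argued that the essential part of their model is the cross-Markov property, under which a unit's exposure depends on the confounder only through its value at that unit, and asked what can be identified without the rest. We answer this question for a continuous scalar confounder, assuming completeness and sub-Gaussian tails. The law of the confounder, the law of the exposure, their interaction in the outcome, and the error distribution are otherwise unspecified. We characterize observational equivalence and show that a unit's exposure-response curve is identified unless its outcome is affine, and its exposure mechanism log-quadratic, in the confounder. In that case at most one number remains unknown. The linear Gaussian model is such an exception, and we derive its sharp identified set. A nonparametric Markov assumption on the confounder removes the exception, and conditionally Poisson outcomes have none. We also determine how far the cross-Markov property can be relaxed, identify direct and spillover effects under interference, and give an estimator that is consistent from a single map without mixing conditions.

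## 1 Introduction

Whether poor access to food or polluted air raises mortality is often studied by comparing counties. Counties also differ in regional habits and institutions that go unrecorded, and these can drive both exposure and outcome. A spatial random effect does not in general remove the resulting bias (Paciorek, 2010). Before choosing an adjustment, one needs to know when the spatial arrangement of the data determines the causal effect at all.

In spatial statistics, one answer is that confounding fades at fine scales (Guan et al., 2023). Gilbert et al. (2021) obtain nonparametric identification when the confounder is a function of location, and Datta and Stein (2025) give smoothness conditions for Gaussian fields under increasingly dense sampling. Areal data, however, have a fixed resolution. Huang (2026) shows that on a fixed lattice with an unknown residual spectrum, fading confounding does not determine even the sign of the effect.

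Schnell and Papadogeorgou (2020) took a different route. They treated the exposure and the confounder as a Gaussian conditional autoregressive (CAR) field with a *cross-Markov property*, and proved that a linear effect is identified on a growing ring. They regarded the cross-Markov property as the critical assumption. They left open whether normality, additivity and constant conditional correlation can be removed, and what the general requirements are on the graph and on the cross-Markov structure. Tang, Li and Li (2026) extended their result to finite graphs with a component that is not complete, and to other covariance families. That work remains linear and Gaussian, and leaves interference open. Khot et al. (2025) allow nonparametric effects and interference, but assume that a sufficient substitute for the confounder is a function of observed local exposures and covariates.

In causal inference, proximal methods identify effects from two conditionally independent proxies (Miao et al., 2018), which may come from a network (Egami and Tchetgen Tchetgen, 2024). The cross-Markov property supplies only one proxy, namely the rest of the map. One proxy is known to suffice when it measures the potential outcome itself (Park et al., 2024), when the outcome is a noiseless function of exposure and confounder (Xu and Gretton, 2023), or when the system is linear with a non-Gaussian confounder (Kivva et al., 2023). Our setting is nonlinear and has noise of unknown distribution.

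In this paper, we determine what the cross-Markov property identifies in that setting. Two observationally equivalent models either have the same causal effects at a unit, or differ there by moving Gaussian noise from the error into the confounder. Such a move is possible only for one explicit functional form, and the linear Gaussian model has that form. The usual parametric assumptions therefore single out the hardest case.

Our argument builds on two earlier ideas. Lemma 1 adapts the analytic argument of Gassiat, Le Corff and Lehéricy (2022) for deconvolution with unknown noise. Their tail condition excludes Gaussian signals, and we work at that boundary, where uniqueness fails. Our treatment of the case with no ambiguity about the noise is close to the single-proxy argument of Xu and Gretton (2023). The form of the conclusion, identification outside an explicit family, has precedents in measurement error models (Reiersøl, 1950; Schennach and Hu, 2013).

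Section 2 states the estimands and assumptions, and Section 3 proves the main result. Section 4 treats Markov confounders, counts, wider cross-Markov neighborhoods and interference. Section 5 addresses estimation, and Section 6 discusses limitations.

## 2 Causal estimands and identifying assumptions

Let $V$ be a finite set of units. Unit $s$ has an exposure $Z_s\in\mathcal Z$, an outcome $Y_s$, and an unmeasured real-valued confounder $U_s$ that precedes the exposure. The exposure may be discrete or continuous, and $0\in\mathcal Z$ is a reference level. We write $x$ for one exposure level and $z$ for a vector of them. Measured covariates are conditioned on throughout.

Our estimand is the law of the potential outcome $Y_j(x)$ given $Z=z$, for all $x$ and $z$. It determines the exposure-response curve $\mathrm E[Y_j(x)]$, its average over units, and effects among the exposed.

**A1 (Outcomes).** We have $Y_s=Y_s(Z_s)$ and
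$$Y_s(x)=m_s(U_s,x)+\varepsilon_s(x),$$
where each $m_s(\cdot,x)$ is Borel and one-to-one. The processes $\varepsilon_s(\cdot)$ are independent of one another and of $(U,Z)$. The law $F_{s,x}$ of $\varepsilon_s(x)$ has mean zero.

**A2 (Cross-Markov property and positivity).** The law of $Z$ has full support, and for positive functions $\chi_s$ with $\chi_s(\cdot,0)=1$,
$$P(du\mid Z=z)\ \propto\ \prod_{s\in V}\chi_s(u_s,z_s)\,P(du\mid Z=0).$$

**A3 (Tails).** Given $Z=z$, the *signal* $\lambda_s=m_s(U_s,z_s)$ has no atoms and is sub-Gaussian: $\mathrm E\exp(a\lambda_s^2)<\infty$ for some $a>0$.

**A4 (Spatial dependence).** Given $Z=z$, the other outcomes are complete for $U_s$. That is, for integrable $f$, $\mathrm E[f(U_s)\mid Y_{-s}]=0$ implies $f(U_s)=0$ almost surely.

For a positive joint density, the Hammersley–Clifford theorem (Besag, 1974) shows that A2 is equivalent to $Z_s\perp U_{-s}\mid U_s,Z_{-s}$ for all $s$. It involves no graph and does not restrict the dependence within $U$ or within $Z$.

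Assumption A4 makes precise the requirement that the confounder be spatial. If the errors' characteristic functions are nonzero on a dense set, Fourier inversion lets us replace $Y_{-s}$ by $U_{-s}$ in A4. The condition then holds whenever the full conditional of $U_s$ is an exponential family in a one-to-one statistic and its natural parameter has an atomless distribution. CAR models with nonzero autocorrelation on graphs without isolated units are an example.

**Table 1.** Assumptions under which identification is studied.

| | Schnell and Papadogeorgou (2020) | This paper |
|---|---|---|
| Outcome mean | Linear and additive | Any function one-to-one in $U_s$ |
| Errors | Gaussian | Unknown, may vary with unit and exposure |
| Confounder | Gaussian CAR on a ring | Any law satisfying A3 and A4 |
| Exposure | Gaussian CAR | Any law with full support |
| Their association | Cross-Markov, constant correlation | Cross-Markov |

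Two models are *observationally equivalent* if they give the same law of $Z$ and the same law of $Y$ given $Z=z$ for every $z$. For continuous exposures, equality at almost every $z$ suffices when these conditional laws are continuous in $z$. A quantity is *identified* at a model if every observationally equivalent model in the stated class gives it the same value.

A one-to-one Borel map has a Borel image and a Borel inverse (Kechris, 1995, Section 15). We may therefore relabel the confounder so that $m_s(u,0)=u$, and we do so until Section 4.2. Two models *agree at $j$* if they have the same $m_j$ almost everywhere, the same $F_{j,x}$, and the same law of $(U_j,Y_{-j})$ given $Z=z$. Models that agree at $j$ have the same estimand there.

## 3 Identification from the cross-Markov property alone

Fix a unit $j$ and a value of $Z_{-j}$. Drop the subscript $j$, put $T=Y_{-j}$, and let $P_x$ be the law of $U=U_j$ given $Z_j=x$. Assumptions A1 and A2 imply three facts.

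- **(L1)** $P_x(du)\propto\chi(u,x)P_0(du)$. In particular, all $P_x$ have the same null sets.
- **(L2)** The law $S(\cdot\mid u)$ of $T$ given $U=u$ and $Z_j=x$ does not depend on $x$.
- **(L3)** Given $Z_j=x$, we have $Y_j=m(U,x)+\varepsilon$, where $\varepsilon\sim F_x$ is independent of $(U,T)$.

### 3.1 Conjugate units and transfers of Gaussian noise

We call unit $j$ *conjugate* if, for each $x$ and almost every $u$,
$$m(u,x)=\alpha(x)+\gamma(x)u,\qquad \log\chi(u,x)=b(x)+c(x)u-\tfrac12\kappa(x)u^2. \tag{1}$$

Suppose that $j$ is conjugate. For $\tau>0$ put
$$w(x)=1-\tau\kappa(x),\qquad \delta(x)=\tau\gamma(x)^2/w(x).$$
We call $\tau$ *admissible* if, for every $x$, we have $w(x)>0$ and $F_x=F'_x*\mathcal N(0,\delta(x))$ for some law $F'_x$. The *$\tau$-transfer* is the model that replaces $U_j$, $m$ and $F_x$ by
$$U'=\tau c(Z_j)+w(Z_j)U+\sqrt{\tau w(Z_j)}\,N,\qquad m'(u',x)=\alpha(x)+\gamma(x)\frac{u'-\tau c(x)}{w(x)}, \tag{2}$$
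and $F'_x$. Here $N$ is an independent standard normal variable, and all other units are unchanged. Equation (2) specifies the joint law of $(U',Z)$. As a causal model, the transfer draws its confounder first and then draws the exposure from the implied conditional law.

### 3.2 A characterization of observationally equivalent models

**Theorem 1.** *Consider models satisfying A1–A4, and fix a unit $j$.*

*(a) If two models are observationally equivalent, then either they agree at $j$, or both are conjugate at $j$ and one agrees at $j$ with a transfer of the other. In particular, the law of $Y_j(x)$ given $Z=z$ is identified at every unit that is not conjugate.*

*(b) Conversely, every admissible transfer satisfies A1–A4 and is observationally equivalent to the original model. It changes $\mathrm E[Y_j(x)\mid Z=z]$ by*
$$\frac{\tau\gamma(x)}{w(x)}\Big\{c(z_j)-c(x)-[\kappa(z_j)-\kappa(x)]\,\mathrm E[U_j\mid Z=z]\Big\}. \tag{3}$$

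*Proof of (a).* We use the two lemmas of Appendix A. Primes denote the second model, and $\varphi_x$ is the characteristic function of $F_x$.

*Step 1: the errors differ by a Gaussian factor.* By Lemma 1, for each $x$ there is a real $\delta(x)$ with
$$\varphi_x(t)=\varphi'_x(t)\,e^{-\delta(x)t^2/2}. \tag{4}$$
Thus $\delta(x)$ does not depend on the value of $Z_{-j}$. If $\delta(x)\ge0$, the lemma also gives, conditionally on $Z_j=x$,
$$\big(m'(U',x),\,T\big)\ \overset d=\ \big(m(U,x)+\sqrt{\delta(x)}\,N,\ T\big). \tag{5}$$
If $\delta(x)\le0$, the same holds with the models exchanged.

*Step 2: the two confounders are linked in only one way.* A *link* from the second model to the first is a Markov kernel $\Pi(du\mid u')$ with two properties. First,
$$S'(\cdot\mid u')=\int S(\cdot\mid u)\,\Pi(du\mid u')\quad\text{for almost every }u'.$$
Second, each $P_0$-null set is $\Pi(\cdot\mid u')$-null for almost every $u'$. By (L1) and (L2), this definition does not involve $x$. By Lemma 2, a link is unique up to null sets.

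Suppose that $\delta(x)\ge0$. Let $\Pi_x(\cdot\mid u')$ be the conditional law of $U$ given $Z_j=x$ and $m(U,x)+\sqrt{\delta(x)}N=m'(u',x)$. Since $m'(\cdot,x)$ is one-to-one and $N$ is independent of $(U,T)$, equation (5) gives the first property of a link. The second holds because $\Pi_x$ averages to $P_x$ under $P'_x$.

If $\delta(x)=0$, then $\Pi_x(\cdot\mid u')$ is a point mass. If $\delta(x)>0$, then
$$\Pi_x(du\mid u')\ \propto\ \chi(u,x)\exp\Big\{-\frac{[m'(u',x)-m(u,x)]^2}{2\delta(x)}\Big\}P_0(du), \tag{6}$$
which has the same null sets as $P_0$.

*Step 3: $\delta$ has constant sign.* Suppose that $\delta(x)>0$ and $\delta(\tilde x)\le0$. Step 2 then gives a link in each direction. Their composition is a link from the first model to itself, so by Lemma 2 it is the identity kernel. By (6), however, its values have the same null sets as the atomless law $P_0$. This is a contradiction. By symmetry, $\delta$ is everywhere zero, everywhere positive, or everywhere negative.

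*Step 4: the case $\delta\equiv0$.* Because $m(u,0)=u$ and $m'(u',0)=u'$, the link $\Pi_0$ is the identity. Uniqueness makes every $\Pi_x$ the identity, so $m'(\cdot,x)=m(\cdot,x)$ almost everywhere. With (4) and (5), the models agree at $j$.

*Step 5: the case $\delta>0$.* The case $\delta<0$ is symmetric. Put $\tau=\delta(0)$ and fix $x$. Since $\Pi_x=\Pi_0$, equation (6) shows that for almost every $u'$ there is a constant $K(u')$ such that, for almost every $u$,
$$\log\chi(u,x)-\frac{m(u,x)^2}{2\delta(x)}+\frac{m'(u',x)\,m(u,x)}{\delta(x)}=-\frac{u^2}{2\tau}+\frac{uu'}{\tau}+K(u'). \tag{7}$$
Subtract (7) at two distinct values of $u'$. The corresponding values of $m'(u',x)$ are distinct, so $m(u,x)=\alpha(x)+\gamma(x)u$ with $\gamma(x)\neq0$. Substituting this in (7) shows that $\log\chi(\cdot,x)$ is a polynomial of degree at most two. Hence (1) holds.

Since $P_0$ has no atoms, we may compare the coefficients of $u^2$ and $u$ in (7):
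$$\kappa(x)+\frac{\gamma(x)^2}{\delta(x)}=\frac1\tau,\qquad c(x)+\frac{\gamma(x)[m'(u',x)-\alpha(x)]}{\delta(x)}=\frac{u'}{\tau}.$$
The first equation gives $w(x)>0$ and $\delta(x)=\tau\gamma(x)^2/w(x)$, so $\tau$ is admissible by (4). The second gives the formula for $m'$ in (2). By (5), the second model agrees at $j$ with the $\tau$-transfer. That transfer is conjugate by (2) and (8) below.

*Proof of (b).* Given $Z_j=x$, equation (2) yields
$$m'(U',x)=m(U,x)+\gamma(x)\sqrt{\tau/w(x)}\,N.$$
The last term has variance $\delta(x)$, so the law of $Y$ given $Z$ is unchanged. Assumptions A1 and A3 are immediate.

For A2, suppress the argument $x$. The conditional density of $U'$ given $U=u$, multiplied by $\chi(u,x)$, has exponent
$$-\frac{(u'-\tau c-wu)^2}{2\tau w}+cu-\frac{\kappa u^2}{2}=-\frac{(u'-u)^2}{2\tau}+\frac{cu'}{w}-\frac{\kappa u'^2}{2w}-\frac{\tau c^2}{2w},$$
up to terms depending only on $x$. The only term on the right that involves $u$ is free of $x$. Integrating out $u$ therefore gives A2, with
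$$\log\chi'(u',x)=\frac{c(x)}{w(x)}u'-\frac{\kappa(x)}{2w(x)}u'^2. \tag{8}$$

For $s\ne j$, A4 concerns the law of $(U_s,Y_{-s})$ given $Z$, which is unchanged. At $j$, suppose that $\mathrm E[f(U')\mid T]=0$ given $Z=z$. Since $U'$ and $T$ are independent given $U$, A4 for the original model gives $\mathrm E[f(U')\mid U]=0$. Thus the two-sided Laplace transform of $f(u')\exp\{-(u'-\tau c)^2/(2\tau w)\}$ converges absolutely and vanishes at $u/\tau$ for uncountably many $u$. It is analytic in the interior of its interval of absolute convergence, so it vanishes there, and $f=0$ almost everywhere.

Finally, $\mathrm E[U'\mid Z=z]=\tau c(z_j)+w(z_j)\mathrm E[U\mid Z=z]$. Inserting this in $m'(\cdot,x)$ gives (3). ∎

For intuition, the cross-Markov property says that the law of a unit's surroundings depends on its confounder and not on its exposure. Signals at different exposure levels therefore belong to the same confounder value exactly when their surroundings have the same law. Misjudging the amount of noise blurs this comparison. The blur must look the same at every exposure level, and equation (7) shows that only conjugate units allow this.

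Conjugacy is a narrow condition. It fails whenever the exposure changes the dependence of the outcome on the confounder in a non-affine way. It also fails for an additive outcome with conditionally independent exposures that follow a probit model linear in $U_j$, or that equal $U_j$ plus logistic noise. At a conjugate unit, one scalar restriction is enough. For example, knowing the error variance at a single exposure level forces $\delta\equiv0$ by Step 3.

### 3.3 The identified set in the linear Gaussian model

Consider the model
$$Y=\beta Z+U+\varepsilon,\qquad U\mid Z=z\sim\mathcal N\big(\Sigma\,\mathrm{diag}(q)z,\ \Sigma\big),\qquad \varepsilon\sim\mathcal N(0,\sigma^2I). \tag{9}$$
Assume that $\Sigma$ is positive definite and has a nonzero off-diagonal entry in every row. After centering, this includes the model of Schnell and Papadogeorgou (2020) with nonzero autocorrelation, where $\Sigma=\mathbf G^{-1}$ and $\mathrm{diag}(q)=-\mathbf Q$ in their notation. Every unit is conjugate, with $\gamma=1$, $\kappa=0$ and $c(x)=q_sx$.

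**Corollary 1.** *In every model satisfying A1–A4 that is observationally equivalent to (9), each unit has a linear exposure-response curve. The set of possible vectors of slopes is exactly*
$$\big\{(\beta-\tau_sq_s)_{s\in V}:\ \tau_s\le\sigma^2\text{ for all }s,\ \ \Sigma+\mathrm{diag}(\tau)\succeq0\big\}.$$
*For one unit $j$, it is the interval with endpoints $\beta-q_j\sigma^2$ and $\beta+q_j\mathrm{Var}(U_j\mid Y_{-j},Z)$.*

*Proof.* By (2) and (8), a transfer has $\kappa\equiv0$ if and only if the original model does, and then $\gamma$ and $c$ are unchanged. Apply Theorem 1(a) at each unit, in whichever direction holds. The second model then has $m'_s(u,x)=(\beta-\tau_sq_s)x+u$ and error variance $\sigma^2-\tau_s$ for some real $\tau_s$. Hence $\tau_s\le\sigma^2$, and $\mathrm{Var}(U'\mid Z)=\Sigma+\mathrm{diag}(\tau)$ is positive semidefinite.

Conversely, take such a $\tau$ and put $\Sigma'=\Sigma+\mathrm{diag}(\tau)$. Let $U'\mid Z=z\sim\mathcal N(\Sigma'\mathrm{diag}(q)z,\Sigma')$, with the stated slopes and Gaussian errors of variances $\sigma^2-\tau_s$. The conditional mean and variance of $Y$ are those of (9). Assumption A2 holds with $\chi_s(u,x)=e^{q_sxu}$. Assumptions A3 and A4 hold because each $U'_s$ is jointly Gaussian with $Y_{-s}$ and correlated with it, given $Z$.

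The smallest possible $\tau_j$ is attained when $\tau_s=\sigma^2$ for all $s\ne j$. Taking a Schur complement shows that it equals $-\mathrm{Var}(U_j\mid Y_{-j},Z)$. ∎

These bounds are of the type introduced by Frisch (1934). Requiring a common slope does not remove the ambiguity. If $\sigma^2>0$ and all $q_s\neq0$, the choice $\tau_s=t/q_s$ gives the common slope $\beta-t$ for all small $t$. In the Gaussian model, point identification therefore depends on a further restriction, such as the CAR form of $\Sigma^{-1}$.

### 3.4 Heavier tails do not suffice

The sub-Gaussian condition cannot be weakened to exponential tails. For $x\ge0$, let
$$m(u,x)=-\log(e^{-u}+x),\qquad \chi(u,x)=(1+xe^u)^{-1},$$
and let $e^{\varepsilon}$ be standard exponential. The mean of $\varepsilon$ can be absorbed into $m$. This unit is not conjugate, and the exposure strictly lowers its outcome. Given $Z_j=x$, the law of $(U,Y_j)$ is proportional to
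$$\exp(y-xe^y)\,\exp(-u-e^{y-u})\,P_0(du)\,dy.$$
The factor involving $u$ is free of $x$. So the model with $U'=Y_j$, no error and no causal effect satisfies A2 and gives the same observed law. It inherits A4 by the Laplace transform argument above. Only A3 fails, because $U'$ has an exponential lower tail.

## 4 Spatial structure, count outcomes and interference

### 4.1 A Markov confounder removes the exception

Now let the units form a graph, and write $\partial s$ for the neighbors of $s$. Suppose that two nonadjacent units $i$ and $l$ have exactly one common neighbor $j$. Such triples exist in rings of length at least five, and in square and triangular lattices. We replace the Gaussian CAR specification by the following conditions on the law of $U$ given $Z=0$.

- **(M1)** Each $U_s$ is independent of the other coordinates given $U_{\partial s}$.
- **(M2)** For bounded $\psi$, $\mathrm E[\psi(U_{\partial l})\mid U_l,U_{\partial l\setminus j}]=0$ implies $\psi(U_{\partial l})=0$.
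- **(M3)** $U_i$ and $U_j$ are not independent given $U_{\partial i\setminus j}$.

A CAR model with nonzero autocorrelation satisfies all three.

**Theorem 2.** *Among models satisfying A1–A4 and (M1)–(M3) in which the error laws $F_{s,x}$ do not depend on $s$, observationally equivalent models agree at every unit.*

*Proof.* By (4), the number $\delta=\delta(0)$ is the same at all units. By Steps 3 and 4, it suffices to show that $\delta=0$. Suppose, without loss of generality, that $\delta>0$, and condition on $Z=0$.

By (4), the characteristic function of the vector $U'$ equals that of $U$ times $e^{-\delta\|t\|^2/2}$ near the origin. Both are entire by A3, so the identity holds everywhere. We may thus take $U'=U+\sqrt\delta\,N$, with $N$ an independent standard normal vector.

Put $B=\{l\}\cup(\partial l\setminus j)$, which is disjoint from $\{i\}\cup\partial i$. For a Borel set $A$ and a bounded function $h$, let
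$$W=\big[\mathbf 1\{U'_i\in A\}-P(U'_i\in A\mid U'_{\partial i})\big]\,h(U'_{\partial i}).$$
By (M1) for $U'$, we have $\mathrm E[We^{\mathrm it\cdot U'_B}]=0$ for all $t$. Since $N_B$ is independent of $(W,U_B)$, it follows that $\mathrm E[W\mid U_B]=0$.

The variable $W$ is a function of $N$ and of coordinates of $U$ other than $U_l$. By (M1) for $U$, $\mathrm E[W\mid U_l,U_{\partial l}]$ is therefore a bounded function $\psi(U_{\partial l})$. Its conditional mean given $U_B$ is zero, so (M2) gives $\psi=0$. Hence $\mathrm E[W\mid U_j]=0$.

Write $D=\partial i\setminus j$. Since $h$ was arbitrary,
$$P(U'_i\in A\mid U'_j,U'_D)=P(U'_i\in A\mid U'_j,U'_D,U_j)=P(U'_i\in A\mid U'_D,U_j),$$
where the second equality uses the independence of $N_j$. Given $(U'_D,U_j)$, the variable $U'_j$ has a positive Lebesgue density. The left side is therefore almost surely a function of $U'_D$ alone. This contradicts (M3) for $U'$. ∎

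The Markov property supplies the one restriction that Theorem 1 leaves missing. In particular, the Gaussian CAR model on these graphs is identified even against alternatives that are neither Gaussian nor additive.

### 4.2 Counts and wider cross-Markov neighborhoods

Suppose that the outcomes are independent Poisson counts given their means $\Lambda_s$. For $t\in[0,1]^V$,
$$\mathrm E\Big[\prod_s(1-t_s)^{Y_s}\,\Big|\,Z\Big]=\mathrm E\big[e^{-t\cdot\Lambda}\mid Z\big], \tag{10}$$
so the law of $\Lambda$ given $Z$ is identified. If the log-means follow A1, with the error serving as an unstructured random effect, Theorems 1 and 2 apply to them directly.

The exceptional case disappears in the following two classes of models.

- In the *Poisson class*, potential outcomes at distinct units are independent given $(U,Z)$, and $Y_s(x)$ is Poisson with mean $m_s(U_s,x)$, one-to-one in $U_s$. Neither A3 nor A4 is imposed.
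- In the *bounded class*, A1, A3 and A4 hold, and each $m_s(\cdot,x)$ is bounded.

In these classes we can also let the exposure depend on the confounder at other units.

**A2\*.** The law of $Z$ has full support, and the laws of $U$ given $Z=z$ are mutually absolutely continuous. For each $s$ there is a known set $C_s\ni s$ such that the law of $U_{V\setminus C_s}$ given $U_{C_s}$ and $Z=z$ does not depend on $z_s$.

Assumption A2 implies A2\* with $C_s=\{s\}$.

**Theorem 3.** *Consider either class under A2\*. Fix $j$, and put $C=C_j$ and $D=C\setminus j$.*

*(a) Suppose that, given $Z=z$, the law of $U_{V\setminus C}$ given $U_C$ has a version that is one-to-one in $u_j$ for each $u_D$. Then the law of $Y_j(x)$ given $Z=z$ is identified.*

*(b) Suppose instead that $U_j\perp U_{V\setminus C}\mid U_D,Z$. Assume that $U$ has a positive density on $[0,1]^V$ given $Z$, and that $m_j(\cdot,x)$ is continuous. Then for $z_j\neq x$, the values of $\mathrm E[Y_j(x)\mid Z=z]$ compatible with the observed law are dense in the range of $m_j(\cdot,x)$.*

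*Proof.* (a) The law of the signal vector $\lambda$ given $Z$ is identified. In the Poisson class this is (10). In the bounded class, Lemma 1 forces $\delta=0$ at every unit, because a bounded variable has no Gaussian factor. The error laws are thus identified. So is the characteristic function of $\lambda$, first near the origin and then everywhere by analyticity.

Fix $z_{-j}$, and let $R$ be the conditional law of $\lambda_{V\setminus C}$ given $U_C$, viewed as a random probability measure. By A2\*, the pair $(\lambda_D,R)$ is a function of $U_C$ that does not involve $z_j$. Since $R$ is also the conditional law of $\lambda_{V\setminus C}$ given $\lambda_C$, the joint law of $(\lambda_j,\lambda_D,R)$ is identified for each $z_j$.

By hypothesis $(\lambda_D,R)$ determines $U_j$, so
$$m_j(U_j,x)=H(\lambda_D,R)$$
for a Borel function $H$. Given $Z_j=x$, this equation is a statement about the identified law. It therefore holds almost surely, with the same $H$, in any observationally equivalent model. By mutual absolute continuity, it also holds in that model given $Z=z$. The law of $(\lambda_D,R)$ given $Z=z$ is identified, and hence so are the laws of $m_j(U_j,x)$ and $Y_j(x)$.

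(b) Let $g$ be an increasing diffeomorphism of $[0,1]$. Put $g_x=\mathrm{id}$, and $g_{\tilde x}=g$ for $\tilde x\ne x$. Define
$$U'_j=g_{Z_j}(U_j),\qquad m'_j(u,\tilde x)=m_j\big(g_{\tilde x}^{-1}(u),\tilde x\big).$$
Given $Z$, this only relabels $U_j$. The observed law, the class and mutual absolute continuity are preserved. The condition in A2\* at $s\neq j$ is preserved because the relabeling does not involve $z_s$. At $j$ it is preserved because the conditional law in question does not involve $u_j$.

In the new model, $\mathrm E[Y_j(x)\mid Z=z]=\mathrm E[m_j(g(U_j),x)\mid Z=z]$ for $z_j\ne x$. Choosing $g(U_j)$ to concentrate near any given point proves the claim. ∎

Take a Markov confounder with a positive continuous density on $[0,1]^V$, whose full conditionals are one-to-one in each neighbor's value, and let $m_j$ be continuous in $u$. Theorem 3 then gives an exact rule: **the effect at $j$ is identified if and only if some neighbor of $j$ lies outside $C_j$.** The confounder's own dependence must reach further than its influence on the exposure.

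### 4.3 Interference

Now let $Y_s(z)=m_s(U_s,z)+\varepsilon_s(z)$ depend on the whole exposure vector, with the rest of A1 unchanged. Let $T$ contain the outcomes at a known set of other units whose potential outcomes do not depend on $z_j$.

**Corollary 2.** *Assume A2, and assume A3 and A4 at $j$ with this $T$ in place of $Y_{-j}$. Fix $z_{-j}$, and suppose that unit $j$ is not conjugate as $z_j$ varies. Then the law of the entire vector $Y(x,z_{-j})$ given $Z=z$ is identified. This includes the direct effect of $Z_j$ and all its spillover effects.*

*Proof.* Facts (L1)–(L3) hold, and Steps 1–5 use nothing else besides A3 and A4. Hence $\delta\equiv0$, and both $m_j$ and the error laws at $j$ are identified, with $U_j$ labeled by its signal at $(0,z_{-j})$.

For bounded $h$, divide $\mathrm E[e^{\mathrm itY_j}h(Y_{-j})\mid Z=z]$ by the error's characteristic function near $t=0$, and continue analytically. This identifies the law of $(\lambda_j,Y_{-j})$, and hence of $(U_j,Y)$, for every $z_j$.

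By A2, the law of $Y(x,z_{-j})$ given $U_j$ and $Z=z$ equals the law of $Y$ given $U_j$ and $Z=(x,z_{-j})$. Integrating over the identified law of $U_j$ given $Z=z$ completes the proof. ∎

## 5 Estimation from a single map

A spatial study observes one realization, so identification from a probability law does not by itself give a consistent estimator. We now show that one large map suffices. The confounder may be dependent at all ranges, or even deterministic.

Let $\mathcal Z$ be finite. Select $n$ *centers*, each with $d$ neighbors listed in a fixed order, so that the sets $\{j\}\cup\partial j$ are disjoint. Put $X_j=Z_{\partial j}$ and $T_j=Y_{\partial j}$. Assume A1, with the same $m$ and $F=(F_x)$ at all centers, and assume that
$$P(Z_j=x\mid U,Z_{-j})=e(x\mid U_j,X_j)>0.$$
The target is $\mu_n(x)=n^{-1}\sum_j m(U_j,x)$, where the sum is over centers. The interior of a regular lattice is a finite union of such sets of centers.

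A *local model* is a tuple $\theta=(\pi,e,m,F)$, where $\pi$ is a law for $(U,X,T)$. Drawing $Z$ from $e$ and then setting $Y=m(U,Z)+\varepsilon$ gives a law $Q_\theta$ for $(X,T,Z,Y)$. Put $\mu(\theta)=\int m(u,x)\,d\pi$.

Fix $M<\infty$. Let $\mathcal A$ be the set of local models with $\int u^2d\pi\le M$, with $e$ and $m$ continuous in $u$, and with $|m(u,\cdot)|\le M(1+|u|)$. Metrize $\mathcal A$ by weak convergence of $\pi$ and $F$ and locally uniform convergence of $e$ and $m$. Both $Q_\theta$ and $\mu(\theta)$ are continuous on $\mathcal A$, the latter by uniform integrability.

Let $\Theta\subset\mathcal A$ be a known compact set. We require each of its elements to have $e>0$, mean-zero errors and one-to-one $m$. Given each value of $X$, we require it to satisfy A3 and A4, with $T$ in place of $Y_{-j}$, and not to be conjugate.

Choose continuous functions $f_1,f_2,\dots$, bounded by one, that determine weak convergence. Put
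$$\rho(Q,Q')=\sum_{r\ge1}2^{-r}\Big|\int f_r\,d(Q-Q')\Big|.$$
Let $\widehat Q_n$ be the empirical law of $(X_j,T_j,Z_j,Y_j)$, and let $\widehat\theta_n$ minimize $\rho(\widehat Q_n,Q_\theta)$ over $\Theta$. Finally, let $\theta_n=(\pi_n,e,m,F)$, where $\pi_n$ is the empirical law of $(U_j,X_j,T_j)$.

**Theorem 4.** *If $\theta_n\in\mathcal A$ and the distance from $\theta_n$ to $\Theta$ tends to zero in probability, then $\mu(\widehat\theta_n)-\mu_n(x)\to0$ in probability.*

*Proof.* Condition on $U$ and on the exposures and outcomes at all non-centers. The full conditional of a center's exposure is positive and involves no other center. The pairs $(Z_j,Y_j)$ at the centers are therefore conditionally independent, as in Besag's (1974) coding scheme. The conditional mean of $\widehat Q_n$ is $Q_{\theta_n}$, so $\mathrm E\rho(\widehat Q_n,Q_{\theta_n})\le n^{-1/2}$.

It now suffices to consider deterministic sequences along which both $\rho(\widehat Q_n,Q_{\theta_n})$ and the distance from $\theta_n$ to $\Theta$ tend to zero. By compactness, any subsequence has a further subsequence with $\theta_n\to\theta^*\in\Theta$ and $\widehat\theta_n\to\theta^{**}\in\Theta$. Along it,
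$$\rho(\widehat Q_n,Q_{\widehat\theta_n})\le\rho(\widehat Q_n,Q_{\theta^*})\to0,$$
so $Q_{\theta^{**}}=Q_{\theta^*}$. Given $X$, both local models satisfy (L1)–(L3). The proof of Theorem 1(a) gives $\mu(\theta^{**})=\mu(\theta^*)$. Since $\mu_n(x)=\mu(\theta_n)$, continuity of $\mu$ completes the proof. ∎

The hypothesis concerns only the realized frequencies of local patterns. These need not converge, and their limit points may be random.

## 6 Discussion

Under completeness and sub-Gaussian tails, the cross-Markov property identifies causal effects without additivity, normality, constant conditional correlation or a graphical model for the confounder. The only ambiguity it can leave is the division of Gaussian noise between confounder and error at a conjugate unit. Because linear Gaussian analyses fall in that case, the interval of Corollary 1 is a natural companion to their point estimates. It shows how much of the conclusion rests on the assumed covariance structure.

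Several limitations remain. As in Schnell and Papadogeorgou (2020), the unmeasured variables must act through one scalar per unit, and we require the outcome to be one-to-one in that scalar. Completeness is an assumption about an unobserved variable and needs subject-matter support. Models close to the conjugate family should be expected to carry little information about the effect unless further structure is imposed.

Theorem 4 gives consistency over a compact class and no rate. Optimal rates, practical algorithms, and the analogue of Theorem 1 for a vector of confounders measured by several outcomes remain open.

## Appendix A: Supporting lemmas

We use the following consequence of Hadamard's factorization theorem (Levin, 1996, Lecture 4). If two entire functions of order at most two have the same zeros, with multiplicities, then their ratio is $e^{p}$ for a polynomial $p$ of degree at most two.

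**Lemma 1.** *Let $\lambda$ be sub-Gaussian, let $T$ be complete for $\lambda$, and let $\varepsilon$ have mean zero and be independent of $(\lambda,T)$. Let $(\lambda',T',\varepsilon')$ satisfy the same conditions, and suppose that $(\lambda+\varepsilon,T)\overset d=(\lambda'+\varepsilon',T')$. Put $\delta=\mathrm{Var}\,\lambda'-\mathrm{Var}\,\lambda$. Then the characteristic functions of the errors satisfy $\varphi(t)=\varphi'(t)e^{-\delta t^2/2}$. If $\delta\ge0$, then $(\lambda',T')\overset d=(\lambda+\sqrt\delta N,T)$ for an independent standard normal $N$.*

*Proof.* For bounded $h$, put $\Phi_h(t)=\mathrm E[e^{\mathrm it\lambda}h(T)]$, and let $\Psi_h$ be its analogue for $(\lambda',T')$. These are entire functions of order at most two, because $|t\lambda|\le a\lambda^2+|t|^2/(4a)$. For real $t$,
$$\varphi(t)\,\Phi_h(t)=\varphi'(t)\,\Psi_h(t). \tag{A.1}$$
The error characteristic functions are nonzero near the origin, so $\Psi_h\Phi_1=\Phi_h\Psi_1$ there, and hence on all of $\mathbb C$. The meromorphic function $r=\Psi_1/\Phi_1$ thus satisfies $\Psi_h=r\,\Phi_h$ for every $h$.

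Fix $t_0\in\mathbb C$. The variable $e^{\mathrm it_0\lambda}$ is integrable and nonzero. By completeness, some $h$ has $\Phi_h(t_0)\neq0$, so $r$ has no pole at $t_0$. Likewise, some $h$ has $\Psi_h(t_0)\ne0$, so $r$ has no zero there.

Hence $\Phi_1$ and $\Psi_1$ have the same zeros, and $r=e^p$ with $p$ of degree at most two. We have $r(0)=1$ and $\mathrm E\lambda=\mathrm E\lambda'$. Comparing the first two cumulants gives $r(t)=e^{-\delta t^2/2}$.

The real zeros of $\Phi_1$ are isolated, so (A.1) and continuity give the claim about the errors. The identity $\Psi_h(t)=e^{-\delta t^2/2}\Phi_h(t)$, for all real $t$ and bounded $h$, gives the claim about the joint law. ∎

**Lemma 2.** *If the first model satisfies A4, any two links from a second model to it agree almost everywhere. The identity kernel is a link from a model to itself, and a composition of links is a link.*

*Proof.* Let $\Pi$ and $\widetilde\Pi$ be links. For a Borel set $B$, define
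$$\nu_B=\int_B\big[\Pi(\cdot\mid u')-\widetilde\Pi(\cdot\mid u')\big]\,P'_0(du').$$
This finite signed measure is absolutely continuous with respect to $P_0$, and $\int S(\cdot\mid u)\,\nu_B(du)=0$. Its density $f$ therefore satisfies $\mathrm E[f(U)\mid T]=0$ given $Z_j=0$. By A4, $\nu_B=0$.

Since $B$ is arbitrary, $\Pi(A\mid u')=\widetilde\Pi(A\mid u')$ almost everywhere for each Borel set $A$. A countable generating algebra gives equality of the kernels almost everywhere.

The identity kernel clearly has both properties of a link. Both also pass to a composition, because the exceptional null set of one link is almost everywhere null for the other. ∎

## References

Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. *Journal of the Royal Statistical Society B* 36, 192–236.

Datta, A. and Stein, M. L. (2025). Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.

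Egami, N. and Tchetgen Tchetgen, E. J. (2024). Identification and estimation of causal peer effects using double negative controls for unmeasured network confounding. *Journal of the Royal Statistical Society B* 86, 487–511.

Frisch, R. (1934). *Statistical Confluence Analysis by Means of Complete Regression Systems.* University of Oslo.

Gassiat, É., Le Corff, S. and Lehéricy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Annals of Statistics* 50, 303–323.

Gilbert, B., Datta, A., Casey, J. A. and Ogburn, E. L. (2021). A causal inference framework for spatial confounding. arXiv:2112.14946.

Guan, Y., Page, G. L., Reich, B. J., Ventrucci, M. and Yang, S. (2023). Spectral adjustment for spatial confounding. *Biometrika* 110, 699–719.

Huang, X. (2026). The spatial confounding endgame: resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.

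Kechris, A. S. (1995). *Classical Descriptive Set Theory.* Springer.

Khot, A., Oprescu, M., Schröder, M., Kagawa, A. and Luo, X. (2025). Spatial Deconfounder: interference-aware deconfounding for spatial causal inference. arXiv:2510.08762.

Kivva, Y., Salehkaleybar, S. and Kiyavash, N. (2023). A cross-moment approach for causal effect estimation. *Advances in Neural Information Processing Systems* 36.

Levin, B. Ya. (1996). *Lectures on Entire Functions.* American Mathematical Society.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105, 987–993.

Paciorek, C. J. (2010). The importance of scale for spatial-confounding bias and precision of spatial regression estimators. *Statistical Science* 25, 107–125.

Park, C., Richardson, D. B. and Tchetgen Tchetgen, E. J. (2024). Single proxy control. *Biometrics* 80.

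Reiersøl, O. (1950). Identifiability of a linear relation between variables which are subject to error. *Econometrica* 18, 375–389.

Schennach, S. M. and Hu, Y. (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. *Journal of the American Statistical Association* 108, 177–186.

Schnell, P. M. and Papadogeorgou, G. (2020). Mitigating unobserved spatial confounding when estimating the effect of supermarket access on cardiovascular disease deaths. *Annals of Applied Statistics* 14, 2069–2095. arXiv:1907.12150.

Tang, T., Li, X. and Li, B. (2026). Identifiability of treatment effects with unobserved spatially varying confounders. arXiv:2602.23291.

Xu, L. and Gretton, A. (2023). Kernel single proxy control for deterministic confounding. arXiv:2308.04585.
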